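\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\Hone}{\mathrm H^1}
\newcommand{\DS}{\mathrm{DS}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\step}[1]{\smallskip\noindent$\bullet$ \emph{Step #1.}}

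\title{Triviality, connections and slices\\ for non-free actions of graded Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Stavracou proved that a free action of a graded Lie group $G$ with a regular quotient is locally trivial and carries connections, and that a global section trivializes it. We remove the freeness hypothesis and determine exactly when these conclusions survive. For an arbitrary closed subgroup $H$, all fibrations by orbits $G/H$ are locally trivial, or equivalently admit connections, if and only if $\Hone(H,\g/\h)=0$. When the orbit type may vary, all proper actions have slices at their points of isotropy $H$ if and only if $\g/\h$ is an injective $H$-module. We characterize the groups for which slices always exist. Finally, for $G$ with finitely many components, we prove that the global slice theorem of Abels holds if and only if the body of $G$ is compact or no non-zero odd $x\in\g$ has a square $[x,x]$ generating a relatively compact group.
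\end{abstract}

\section{Introduction}

The theory of principal bundles in the graded manifold framework of Kostant \cite{Kos} and Berezin--Leites \cite{BL} was worked out by Stavracou \cite{St}. Her structure theorem (\cite{St}, 6.6 and 6.7) concerns a free action of a graded Lie group $G$ on $Y$ whose quotient $X$ is a graded manifold, the projection being a submersion. Such an action is locally a product, and it is globally a product exactly when it has a section. She also showed that the induced derivations generate the vertical ones, that connections exist, and that the curvature is the obstruction to involutivity (\cite{St}, 6.1, 8.5 and 9.5).

In ordinary geometry freeness can be dropped in three stages. A proper action with a single orbit type is a locally trivial bundle with fibre $G/H$ (see \cite{Bre}, Chapter II). An arbitrary proper action has the form $G\times_HS$ near each orbit, with $S$ linear; this is the slice theorem of Palais \cite{Pal}. If $G$ has finitely many components, a proper action has the form $G\times_KS$ globally, with $K$ maximal compact; this is the theorem of Abels \cite{Ab}. All three rest on averaging over compact isotropy groups. No such averaging exists once the isotropy contains an odd element.

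In the graded setting, quotients by free actions are treated by Alldridge and Hilgert \cite{AH} and recently by Masuoka \cite{Mas}, and single orbits by Alldridge, Hilgert and Wurzbacher \cite{AHW}. Splittings and tubular neighbourhoods equivariant under an \emph{ordinary} Lie group are constructed in \cite{Rot} and \cite{Tub}. The work closest to ours is that of Ke\ss ler, Sheshmani and Yau \cite{KSY}, who prove a slice theorem for graded Lie groups acting on Riemannian supermanifolds. We have not found in the literature necessary and sufficient conditions for any of the three stages.

Our aim is to give such conditions for all three. Call an odd element $x\neq0$ of the Lie superalgebra $\g$ \emph{elliptic} if $[x,x]$ generates a relatively compact one-parameter group. We prove the following.
\begin{enumerate}
\item Let $H$ be any closed subgroup. The results of \cite{St} quoted above extend to all fibrations by orbits $G/H$ if and only if $\Hone(H,\g/\h)=0$ (Theorems \ref{fib} and \ref{rigid}). No compactness is needed, and $H=\{e\}$ is the case of \cite{St}.
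\item Let $H$ have compact body. All proper actions have slices at their points of isotropy $H$ if and only if $\g/\h$ is injective. They all have linear slices there if and only if $\h_1=0$ (Theorems \ref{slice} and \ref{linear}).
\item For a fixed $G$, the first two stages hold or fail together, according to an explicit condition on the elliptic elements (Theorem \ref{groups}). If $G$ has compact body and odd dimension at least two, they always fail.
\item Let $G$ have finitely many components. There is a subgroup $L$ with compact body such that every proper action has the form $G\times_LS$ if and only if $G$ itself has compact body or has no elliptic element (Theorem \ref{global}).
\end{enumerate}
The role of $\Hone(H,\g/\h)$ in deforming ordinary subalgebras and subgroups goes back to Richardson \cite{Ric}; see C\'ardenas and Struchiner \cite{CS} for smooth families. Elliptic elements are a real version of the homological elements used in the theory of the Duflo--Serganova functor \cite{GHSS}.

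The article is organized as follows. Section 2 recalls the geometric background, and section 3 collects the facts on modules. In section 4 we introduce orbit fibrations with their connections and curvature, and in section 5 we decide when they are locally trivial. Slices are constructed in section 6, and the groups which always admit them are described in section 7. Section 8 deals with global triviality.

\medskip\noindent\textbf{Notational conventions.}
Graded manifolds are real, smooth, Hausdorff and second countable. Each is denoted by a single letter $Y$, with structure sheaf $\cO$ and body $|Y|$. A \emph{point} is a point of the body. Formulas defining morphisms are to be read on generalized points. A graded Lie group $G$ has body $G_0$ and Lie superalgebra $\g=\g_0\oplus\g_1$, and similarly for other letters. Subgroups are closed graded Lie subgroups. Groups act on the left; inversion converts this to the convention of \cite{St}. Modules are real, graded and finite-dimensional, and are also regarded as linear graded manifolds. The symbol $\dim$ means total dimension. For a torus $T$, $M^T$ denotes the invariants of $M$, and $M^\alpha\subset M_\C$ the space of weight $\alpha$.

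\section{Graded manifolds and actions}

We use the following standard facts, \cite{Kos}, \cite{CCF}. A morphism which is bijective on bodies and on all tangent spaces is an isomorphism. Submersions are locally projections. Subgroups $H\subset G$ correspond to pairs $(H_0,\h)$, where $H_0\subset G_0$ is closed and $\h$ is an $H_0$-stable subalgebra with $\h_0=\mathrm{Lie}\,H_0$. Invariance under $H$ is the same as invariance under $H_0$ and $\h$. The quotient $G/H$ is a graded manifold, and $G\to G/H$ is a principal bundle. The isotropy subgroup $G_y$ of a point consists of its stabilizer in $G_0$ and the kernel of $\g\to T_yY$. We also use that an even vector field has a flow, with the same domain as the flow of its reduction, \cite{GW}.

\begin{definition}
A graded Lie group $H$ is \emph{compact} if $H_0$ is compact, and \emph{even} if $\h_1=0$. A graded manifold $Y$ with an action of $G$, or \emph{$G$-manifold}, is \emph{proper} if $G_0$ acts properly on $|Y|$.
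\end{definition}

The isotropy subgroups of a proper $G$-manifold are compact, and $G/H$ is proper for compact $H$. A compact subgroup containing a conjugate of itself is equal to it, as one sees by comparing dimensions and numbers of components.

A $G$-manifold $Y$ has the form $G\times_HS=(G\times S)/H$ if and only if there is an equivariant morphism $f\colon Y\to G/H$. Indeed, $f$ is then a submersion, and for $S=f^{-1}(eH)$ the morphism $G\times_HS\to Y$ is bijective on bodies and tangent spaces. For $H=\{e\}$ this is the section criterion of \cite{St}.

Three classical results on ordinary Lie groups will be needed.
\begin{itemize}
\item[(P)] If $G_0$ acts properly on a manifold $M$, each point lies on a submanifold $S$, stable under the stabilizer $K$ of the point, such that $G_0\times_KS\to M$ is an open embedding, \cite{Pal}. Consequently there is a cut-off function. This is a smooth $\chi\ge0$ with $\int\chi(g^{-1}y)\,dg=1$ for left Haar measure, such that $\{g: g^{-1}Q\cap\mathrm{supp}\,\chi\ne\emptyset\}$ is relatively compact for every compact $Q$.
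\item[(M)] If $G_0$ has finitely many components, it has a maximal compact subgroup $K$. Every compact subgroup is conjugate into $K$, and $G_0/K$ is $K$-equivariantly diffeomorphic to a representation of $K$, \cite{Hoc}, Chapter XV.
\item[(A)] In that case every proper smooth $G_0$-manifold has a smooth equivariant map to $G_0/K$, \cite{Ab}.
\end{itemize}

The following construction will supply our test actions. Put $P=G/G_0\cong\R^{0|q}$, where $q=\dim\g_1$. For a $G$-manifold $Z$, let $\widehat Z$ be the manifold of maps from $P$ to $Z$: a morphism $\Sigma\to\widehat Z$ is a morphism $\Sigma\times P\to Z$. Thus $\widehat Z$ is the $q$-fold iterated odd tangent bundle of $Z$. The group acts by $(gf)(p)=gf(g^{-1}p)$.

\begin{lemma}\label{coind}
The constant maps give an equivariant embedding $i\colon Z\to\widehat Z$, and $T_{i(z)}\widehat Z=\cO(P)\otimes T_zZ$ as $G_z$-modules. If $Z$ is proper, so is $\widehat Z$.
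\end{lemma}

\begin{proof}
A tangent vector at $f\colon P\to Z$ is a section of $f^*TZ$, which gives the formula for constant $f$. Evaluation at the unique point of $P$ is a continuous $G_0$-equivariant map $|\widehat Z|\to|Z|$, which gives properness.
\end{proof}

\section{Modules and odd elements}

Let $H$ be any graded Lie group and $M$ an $H$-module. A cocycle is an element $c\in\cO(H)\otimes M$ such that $c(hh')=c(h)+hc(h')$. Coboundaries are the cocycles $h\mapsto hw-w$. The quotient $\Hone(H,M)$ is a graded space, and \emph{both parities are included}. A homogeneous cocycle defines an extension $0\to M\to M\oplus\R v\to\R v\to0$, with $hv=v+c(h)$ and $v$ of the parity of $c$. The extension splits exactly when $c$ is a coboundary.

If $H$ is compact, we can choose $v$ fixed by $H_0$. The extension is then given by the $H_0$-equivariant map $x\mapsto xv$ on $\h_1$, subject only to $x(xv)=0$. Hence $\Hone(H,M)$ is the middle cohomology of
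\begin{equation}\label{cx}
M^{H_0}\xrightarrow{\ d_0\ }\Hom_{H_0}(\h_1,M)\xrightarrow{\ d_1\ }\Hom_{H_0}(S^2\h_1,M),
\qquad (d_0w)(x)=xw,\quad (d_1c)(x)=xc(x).
\end{equation}
Here the last space is viewed as a space of quadratic maps on $\h_1$. Note that $\ker d_0=M^H$.

A module is \emph{injective} if each of its embeddings into a module splits. An injective module has $\Hone=0$. The next two lemmas are standard in the complex algebraic setting (compare \cite{GHSS}, section 10, and \cite{SS}, section 2), and we include the short proofs. Put $I(G)=U(\g)/U(\g)\g_0$. This is the space of distributions on $P$, that is, the dual of $\cO(P)$.

\begin{lemma}\label{inj}
Let $H\subset G$ be compact.
\begin{enumerate}
\item An $H$-module is injective if and only if it is projective. This property is preserved by taking duals and by tensoring with any module.
\item $I(G)$ and $\cO(P)$ are injective $H$-modules.
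\item An injective $H$-module is injective over every subgroup. A module which is injective over the identity component of $H$ is injective over $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $M$ is projective, so is $M\otimes N$, since $\Hom_H(M\otimes N,-)=\Hom_H(M,N^*\otimes-)$. Then $M^*$ is projective, being a direct summand of $M^*\otimes M\otimes M^*$. Duality exchanges projective and injective modules.

(2) Let $\mathfrak q$ be an $H_0$-stable complement of $\h_1$ in $\g_1$, embedded with its exterior powers in $U(\g)$ by antisymmetrization. By the Poincar\'e--Birkhoff--Witt theorem, $I(G)\cong U(\h)\otimes_{U(\h_0)}\Lambda\mathfrak q$. This module is projective, since $H_0$-modules are semisimple.

(3) A projective $M$ is a direct summand of $I(H)\otimes M$, by the augmentation $I(H)\to\R$. The latter module is projective over every subgroup, by (1) and (2). For the last assertion, average a splitting over the finite group of components.
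\end{proof}

\begin{definition}
An element $x\in\g_1$, $x\ne0$, is \emph{elliptic} if the closure $T_x$ of $\exp(\R[x,x])$ in $G_0$ is compact. The case $[x,x]=0$ is allowed. Since $[[x,x],x]=0$, the torus $T_x$ fixes $x$, and $H_x=(T_x,\ft_x\oplus\R x)$ is a compact subgroup. For an $H_x$-module $M$, we write $\DS_xM$ for the homology of $x$ on $M^{T_x}$.
\end{definition}

If $H$ is compact, every non-zero $x\in\h_1$ is elliptic and $H_x\subset H$. Since $x^2=\frac12[x,x]$, the operator $x$ has square zero on $M^{T_x}$ and is invertible on the $T_x$-stable complement. In particular, $\DS_xM=0$ implies $\dim M_0=\dim M_1$.

\begin{lemma}\label{line}
Let $T\supset T_x$ be a torus fixing $x$, and let $H=(T,\ft\oplus\R x)$. Then $\Hone(H,M)$ is the homology of $x$ on $M^T$. An $H_x$-module $M$ is injective if and only if $\DS_xM=0$.
\end{lemma}

\begin{proof}
The first assertion is \eqref{cx}, and it gives the necessity in the second. If $\DS_xM=0$, there is an odd $T_x$-equivariant operator $s$ on $M$ with $xs+sx=1$. Given a surjection of modules $E\to M$, choose a $T_x$-equivariant section $\sigma$. Then $x\sigma s+\sigma sx$ is a section which also commutes with $x$. So $M$ is projective.
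\end{proof}

The next lemma depends on the ground field being $\R$.

\begin{lemma}\label{weight}
Let $K\subset G_0$ be compact with maximal torus $T$, and let $v\in\g_1^\alpha$ with $\alpha\neq0$. If $[v,v]$ and $[v,\bar v]$ lie in $\fk_\C$, then $[v,v]=0$, $[v,\bar v]\in\ft_\C$ and $[[v,\bar v],v]=0$.
\end{lemma}

\begin{proof}
The element $[v,\bar v]$ has weight zero, so it lies in $\ft_\C$. Put $e=[v,v]$. The Jacobi identity gives $[e,v]=0$ and $[e,\bar v]=-2[[v,\bar v],v]\in\C v$. Suppose $e\ne0$. Then $e$ is a root vector of $\fk$ for the root $2\alpha$, and its real and imaginary parts generate a copy of $\mathfrak{su}(2)$. This algebra preserves the real plane spanned by $\mathrm{Re}\,v$ and $\mathrm{Im}\,v$, so it acts trivially on it. But $[e,\bar e]$ is a non-zero multiple of the coroot of $2\alpha$, and does not kill $v$. Hence $e=0$, and the last assertion follows.
\end{proof}

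\begin{lemma}\label{plane}
Let $H$ be compact, with $\dim\h_1\geq2$, and let $T$ be a maximal torus of $H_0$. There is a $T$-stable plane $W\subset\h_1$ with $[W,W]\subset\ft$ and $[[W,W],W]=0$. Let $T_W$ be the closure of $\exp[W,W]$, and $H_W=(T_W,\ft_W\oplus W)$. If $\Hone(H_W,M)=0$, then $M^{T_W}$ is a free module over the exterior algebra $\Lambda W$.
\end{lemma}

\begin{proof}
If $T$ acts trivially on $\h_1$, any plane will do. Otherwise take the span of $\mathrm{Re}\,v$ and $\mathrm{Im}\,v$ for a vector $v$ of non-zero weight, and apply Lemma \ref{weight}.

Let $x,z$ be a basis of $W$. These operators anticommute and have square zero on $M^{T_W}$. Since $\Lambda W$ is self-injective, $M^{T_W}=F\oplus N$, with $F$ free and $xzN=0$. The complex \eqref{cx} is exact for $N$. Put $R=\ker x\cap\ker z\subset N$, $r=\dim R$ and $t=\dim N-r$, and note that $xN+zN\subset R$. The coboundaries have dimension $t$. The cocycles form the kernel of the map
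\[
N^2\to R^3,\qquad (a,b)\mapsto(xa,\ zb,\ xb+za).
\]
This kernel contains $R^2$ and has dimension at least $2(t+r)-3r$. Therefore $t\ge2r$ and $t\geq 2t-r$. It follows that $r=t=0$, so $N=0$.
\end{proof}

\section{Orbit fibrations, connections and curvature}

We now replace the free actions of \cite{St} by all actions with a regular quotient.

\begin{definition}
An \emph{orbit fibration} is a $G$-invariant surjective submersion $\pi\colon Y\to X$ such that $G$ is transitive on the fibre over each point. This means that $G_0$ is transitive on the body of the fibre, and that $\g\to T_yY$ has image $\ker T_y\pi$ for all $y$. The fibration has \emph{type $H$} if all these fibres are isomorphic to $G/H$. It is \emph{trivial} if $Y\cong X\times G/H$ for some $H$, equivariantly and over $X$. A \emph{connection} is a $G$-invariant distribution complementary to the vertical derivations.
\end{definition}

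Equivalently, a connection is an even $\cO_X$-linear lift $\xi\mapsto\xi^{\rm h}$ of vector fields on $X$ to $G$-invariant vector fields on $Y$. Its curvature is $F(\xi,\eta)=[\xi^{\rm h},\eta^{\rm h}]-[\xi,\eta]^{\rm h}$. For type $\{e\}$ we recover the graded principal bundles and connections of \cite{St}.

\begin{theorem}\label{fib}
Let $\pi\colon Y\to X$ be an orbit fibration.
\begin{enumerate}
\item The derivations induced by $\g$ generate the sheaf of vertical derivations.
\item $Y\cong X\times G/H$ if and only if there is a section $s\colon X\to Y$, fixed by $H$, whose isotropy at every point is $H$.
\item $\pi$ is locally trivial if and only if it admits a connection.
\item In that case, for type $H$, the curvature is a $2$-form with values in a locally free sheaf with fibre $(\g/\h)^H$. It vanishes if and only if the horizontal distribution is involutive.
\end{enumerate}
\end{theorem}

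\begin{proof}
(1) The vertical sheaf is locally free, and the induced derivations span each of its fibres.

(2) Given $s$, the morphism $(u,gH)\mapsto gs(u)$ is well defined, and is bijective on bodies and tangent spaces. The converse is clear.

(3) Product connections can be glued by a partition of unity on $X$. Conversely, suppose that a connection is given. Let $U\cong\R^{m|n}$ be a chart of $X$, and $Y_o$ the fibre over its origin. Pull $Y$ and the connection back along $\R\times U\to U$, $(t,u)\mapsto tu$. Let $\zeta$ be the invariant lift of $\partial_t$.

The reduction of $\zeta$ is complete. Indeed, the $G_0$-translates of one integral curve over an interval $(t_0-\delta,t_0+\delta)\times\{u\}$ pass through every point over that interval. So $\zeta$ has a global flow, which commutes with $G$. Its time-one map is an equivariant isomorphism $U\times Y_o\to Y|_U$ over $U$.

(4) The field $F(\xi,\eta)$ is vertical and invariant, and $\cO_X$-bilinear in $\xi,\eta$. On $U\times G/H$, the invariant vertical fields are identified with $\cO(U)\otimes(\g/\h)^H$ by restriction to $U\times\{eH\}$. Finally, the lifts $\xi^{\rm h}$ generate the horizontal distribution, and $F(\xi,\eta)$ is the vertical part of their bracket.
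\end{proof}

\section{Local triviality and existence of connections}

For free actions, the two equivalent properties in Theorem \ref{fib}(3) always hold. The general answer is as follows.

\begin{theorem}\label{rigid}
Let $H\subset G$ be any subgroup, and $V=\g/\h$. The following are equivalent:
\begin{enumerate}
\item[(a)] every orbit fibration of type $H$ is locally trivial;
\item[(b)] every orbit fibration of type $H$ admits a connection;
\item[(c)] $\Hone(H,V)=0$.
\end{enumerate}
If (c) fails, there is a counterexample with base $\R^{0|2}$. If (c) holds and $H$ is compact, every proper orbit fibration having one fibre isomorphic to $G/H$ is trivial near that fibre.
\end{theorem}

\begin{proof}
The equivalence of (a) and (b) follows from Theorem \ref{fib}. In Steps 1--3 we assume (c), and prove both (a) and the last assertion.

\step{1} Suppose that the base is an ordinary manifold $U$, and let $s$ be a local section. Let $H(u)$ be the isotropy of $s(u)$, $E(u)=T_{s(u)}Y$ and $V(u)=\ker T_{s(u)}\pi$. We claim that a connection exists locally if
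\begin{equation}\label{const}
\Hone(H(u),V(u))=0\ \text{ for all }u,\qquad \dim V(u)^{H(u)}\text{ is constant.}
\end{equation}
The morphism $a\colon G\times U\to Y$, $a(g,u)=gs(u)$, is a surjective submersion, and is so on each fibre over $U$. Hence $\mathcal H=a^{-1}(s(U))$ is a graded manifold submersive over $U$, with fibres $H(u)$. The algebras $\h(u)$ form a smooth vector bundle.

By \eqref{const}, $E(u)^{H(u)}$ maps onto $T_uU$ and has constant dimension. At a given $u_0$, this space is the joint kernel of finitely many operators $h_i-1$ and $x_j$, with $h_i\in H(u_0)_0$ and $x_j\in\h(u_0)$. Extend the $h_i$ and $x_j$ to smooth local sections. For $u$ near $u_0$, the joint kernel contains $E(u)^{H(u)}$, and its dimension is at most that at $u_0$. So it equals $E(u)^{H(u)}$, and these spaces form a smooth graded subbundle of $E$.

Each coordinate field on $U$ therefore lifts locally to a smooth even section $w$ of this subbundle. The identity $hw(u)=w(u)$ holds on each fibre of $\mathcal H$. It then holds on $\mathcal H$, because $U$ is ordinary. Consequently $(g,u)\mapsto gw(u)$ descends along $a$ to an invariant vector field on $Y$. These fields define a connection.

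\step{2} For a fibration of type $H$ over an ordinary base, \eqref{const} is immediate from (c). Consider instead a proper fibration over an ordinary base, with a point $y$ of isotropy $H$. Take a slice at $y$ for $G_0$ acting on $|Y|$, as in (P). After shrinking, $\pi$ maps it diffeomorphically onto an open set $U$, so $H_0$ fixes it pointwise. It is thus a section with $H(u)_0=H_0$ for all $u$.

The complexes \eqref{cx} for $(H(u),V(u))$ now form a complex of smooth vector bundles, exact at $\pi(y)$. The ranks of $d_0$ and $d_1$ are lower semicontinuous, and their sum is bounded by the rank of the middle term. So both are constant near $\pi(y)$, and \eqref{const} holds there. In either case, Step 1 and Theorem \ref{fib}(3) give local triviality over an ordinary base.

\step{3} Now let $X=U\times\R^{0|n}$, and let $J$ be the ideal generated by the odd coordinates $\theta$ of $X$. After shrinking $U$, Step 2 gives a section over $U$ which is fixed by $H$ and has isotropy $H$. Extend it to a section $s$ over $X$.

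Choose a graded complement $\fm$ of $\h$ in $\g$. The morphism $(b,u)\mapsto\exp(b)s(u)$ from $\fm\times X$ to $Y$ is an isomorphism near the zero section. Hence
\[
hs(u)=\exp(c(h,u))\,s(u)
\]
for a unique even $c\in\cO(H\times X)\otimes\fm$, and $c\equiv0$ modulo $J$.

Suppose that $c\equiv0$ modulo $J^k$, with $k\ge1$, and work modulo $J^{k+1}$. For even $b=\sum b^ie_i\in J^k\otimes\g$, the pull-back of a function $f$ by $\exp(b)s$ is $s^*f+\sum b^is^*(e_if)$. So $\exp(b)s$ determines, and is determined by, the class of $b$ in $(J^k/J^{k+1})\otimes V$. Moreover $\exp(b)\exp(b')\equiv\exp(b+b')$ and $h\exp(b)=\exp(\Ad_hb)h$. Expanding $hh's$ in two ways gives
\[
c(hh')\equiv c(h)+hc(h')\quad\text{in }(J^k/J^{k+1})\otimes V.
\]
Write $c\equiv\sum_{|I|=k}\theta^Ic_I(h,u)$, now with $u\in U$. Each $c_I(\cdot,u)$ is a cocycle, so it equals $hv_I(u)-v_I(u)$ for some $v_I(u)\in V$ of parity $k$. We can take $v_I$ smooth. Indeed, the coboundaries form a finite-dimensional space, on which finitely many values of derivatives serve as linear coordinates.

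Lift $v=\sum\theta^Iv_I$ to $\fm$, and put $s'=\exp(-v)s$. Then $hs'\equiv\exp(-hv+c(h))s\equiv s'$ modulo $J^{k+1}$. After $n$ such corrections the section is fixed by $H$, and Theorem \ref{fib}(2) applies.

\step{4} Suppose that (c) fails. Let $c$ be a homogeneous cocycle which is not a coboundary, and $E=V\oplus\R v$ the corresponding extension. Put $Z=G/H$, with base point $z_0$. The homogeneous bundle $G\times_HE$ contains $TZ$, with trivial quotient. By a partition of unity, it has a homogeneous section $\sigma$ which lifts the constant section $v$ and satisfies $\sigma(z_0)=v$. Then $b(g)=g\sigma-\sigma$ is a vector field on $Z$ depending on $g\in G$, and
\[
b(gg')=b(g)+gb(g'),\qquad b(h)(z_0)=c(h)\quad(h\in H).
\]
On $X=\R^{0|2}$, put $\epsilon=\theta_1\theta_2$ if $v$ is even, and $\epsilon=\theta_1$ if $v$ is odd. The field $\epsilon b(g)$ is even. Since $\epsilon^2=0$, the operator $1+\epsilon b(g)$ defines an automorphism of $X\times Z$, and such automorphisms compose additively. By the cocycle identity,
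\[
g*(\theta,z)=\bigl(\theta,\ gz+\epsilon\,b(g)(gz)\bigr)
\]
is an action. It makes $Y=X\times Z$ an orbit fibration of type $H$, which is proper if $H$ is compact.

Over $\{\theta_1=0\}$ the action is the product action, so the constant section $z_0$ is fixed by $H$ there. Along this section, $h$ sends $\partial_1=\partial/\partial\theta_1$ to $\partial_1\pm(\partial_1\epsilon)c(h)$. A connection would give an $H$-fixed lift $\partial_1+w$, with $w\in\Lambda[\theta_2]\otimes V$. Then $(\partial_1\epsilon)c(h)=\pm(hw-w)$. Comparing coefficients of $\partial_1\epsilon$, which is $\theta_2$ or $1$, shows that $c$ is a coboundary. This is a contradiction, so (b) fails.
\end{proof}

\section{Slices}

We next drop the assumption that the quotient is a graded manifold. The role of a local section is taken over by a slice.

\begin{definition}
Let $y$ be a point of a $G$-manifold $Y$, and $H=G_y$. A \emph{slice} at $y$ is an $H$-invariant submanifold $S$ through $y$ such that $G\times_HS\to Y$ is an open embedding. It is \emph{linear} if $(S,y)$ is equivariantly isomorphic to an invariant neighbourhood of $0$ in an $H$-module.
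\end{definition}

\begin{theorem}\label{slice}
Let $H\subset G$ be compact, and $V=\g/\h$. The following are equivalent:
\begin{enumerate}
\item[(a)] every proper $G$-manifold has a slice at each point of isotropy $H$;
\item[(b)] at each such point $y$, the tangent space $V\subset T_yY$ of the orbit has an $H$-invariant complement;
\item[(c)] $V$ is an injective $H$-module.
\end{enumerate}
\end{theorem}

\begin{proof}
For (a)$\Rightarrow$(b), take $T_yS$.

For (b)$\Rightarrow$(c), put $Z=G/H$ and apply (b) to the point $i(eH)$ of $\widehat Z$. By Lemma \ref{coind}, $V$ is a direct summand of $\cO(P)\otimes V$. This module is injective by Lemma \ref{inj}.

Assume (c). The functions on $Y$ vanishing at $y$ form a Fr\'echet space, on which $H_0$ acts continuously. By the Peter--Weyl theorem, it contains a finite-dimensional graded $H_0$-stable subspace $F$ whose differentials span $T_y^*Y$. The space $U(\h)F$ is still finite-dimensional, and it is an $H$-module of functions vanishing at $y$. Since $V^*$ is projective, the surjection
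\[
U(\h)F\longrightarrow T_y^*Y\longrightarrow V^*
\]
has an equivariant section. This section is an $H$-equivariant morphism $\varphi\colon Y\to V$, with $\varphi(y)=0$ and $T_y\varphi|_V=\mathrm{id}$.

Let $S$ be the zero locus of $\varphi$ in a small $H_0$-invariant neighbourhood of $y$. It is an $H$-invariant submanifold, and $T_yY=V\oplus T_yS$. So $\mu\colon G\times_HS\to Y$ is a local isomorphism at $[e,y]$. By equivariance it is a local isomorphism everywhere, after shrinking $S$.

It remains to make $\mu$ injective on bodies. If no shrinking achieves this, there are $s_n,s_n'\to y$ in $|S|$ and $g_n\in G_0$ with $g_ns_n=s_n'$ and $[g_n,s_n]\neq[e,s_n']$. By properness, a subsequence of $g_n$ converges, necessarily to an element of $H_0$. Then both $[g_n,s_n]$ and $[e,s_n']$ tend to $[e,y]$. This contradicts local injectivity.
\end{proof}

\begin{theorem}\label{linear}
Let $H\subset G$ be compact. Every proper $G$-manifold has a linear slice at each point of isotropy $H$ if and only if $H$ is even.
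\end{theorem}

\begin{proof}
If $H$ is even, all its modules are injective, so a slice $S$ exists. As in the previous proof, $T_y^*S$ lifts equivariantly to functions on $S$. This gives an equivariant chart.

Suppose that $0\neq x\in\h_1$. Let $I=I(H)$, let $\varepsilon\colon I\to\R$ be the augmentation, and $I^+=\ker\varepsilon$. We have $\DS_xI=0$, by Lemmas \ref{inj} and \ref{line}. So every invariant vector lies in $xI\subset I^+$. Consider
\[
S=\{(t,w)\in\R\times I:\ \varepsilon(w)=t^2\},\qquad Y=G\times_HS,\qquad y=[e,0].
\]
Here $S$ is an $H$-invariant submanifold, $Y$ is proper, and $G_y=H$. The points of $S$ fixed by $H$ are the $(0,w)$ with $w\in(I^+)^H_0$. Hence the points of $Y$ with isotropy conjugate to $H$ form a submanifold of dimension
\[
d=\dim G_0/H_0+\dim(I^+)_0^H.
\]
A linear slice at $y$ would be open in the normal module $T_yY/V\cong T_0S=\R\oplus I^+$. The same set would then have dimension $d+1$ near $y$, which is impossible.
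\end{proof}

The three conditions on a compact $H$ obtained so far satisfy
\[
\h_1=0\ \Longrightarrow\ \g/\h\text{ is injective}\ \Longrightarrow\ \Hone(H,\g/\h)=0 .
\]
Neither implication can be reversed, and the last condition can fail.

\begin{example}\label{ex}
(1) Let $G$ be simply connected, with $\g_0=\R a$ and $\g_1=\R x\oplus\R z$, the only non-zero bracket being $[x,z]=a$. Then $x$ sends $z$ to $a$ in $\g/\h_x$. So this module is injective, although $H_x$ is not even.

(2) Let $G=U(3|1)$ and $H=U(2|1)\times U(1)$, so that $V=\C^{2|1}$. The factor $U(1)$ acts trivially on $\h_1$ and has no invariants in $V$. Hence $\Hone(H,V)=0$ by \eqref{cx}. But $V$ is not injective, because $\dim V_0\ne\dim V_1$.

(3) For the abelian groups $H=\R^{0|1}\subset G=\R^{0|2}$, we have $\Hone(H,V)\neq0$. So even this $G$ has an orbit fibration without any connection.
\end{example}

\section{The groups which admit slices}

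The difference between Theorems \ref{rigid} and \ref{slice} disappears when all compact subgroups of $G$ are considered together.

\begin{theorem}\label{groups}
For a graded Lie group $G$, the following are equivalent:
\begin{enumerate}
\item[(a)] every proper $G$-manifold has a slice at every point;
\item[(b)] every proper orbit fibration is locally trivial, or equivalently admits a connection;
\item[(c)] every connected compact subgroup is either even or of the form $H_x$, and $\DS_x(\g/\h_x)=0$ for every elliptic $x$.
\end{enumerate}
Every proper $G$-manifold has a linear slice at every point if and only if $\g$ has no elliptic element.
\end{theorem}

\begin{proof}
The implication (c)$\Rightarrow$(a) follows from Lemmas \ref{inj}(3) and \ref{line} and Theorem \ref{slice}. If (a) holds, then $\g/\h$ is injective for each compact $H$, and (b) follows from the last assertion of Theorem \ref{rigid}.

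Assume (b). By Theorem \ref{rigid}, $\Hone(H,\g/\h)=0$ for every compact $H$. Taking $H=H_x$ gives $\DS_x(\g/\h_x)=0$. Now let $H$ be connected and compact, with $\h_1\neq0$.

Suppose that $\dim\h_1\ge2$, and take $W$ as in Lemma \ref{plane}. For each non-trivial character $\lambda$ of $T_W$, the quadratic form $x\mapsto d\lambda([x,x])$ on $W$ is non-zero. There are only countably many characters, so some non-zero $x\in W$ has $T_x=T_W$. The space $(\g/\h_W)^{T_W}$ is free over $\Lambda W$, so its dimension is even. The dimension of $(\g/\h_x)^{T_W}$ is also even, since $x$ is exact on it. But these dimensions differ by one. This contradiction shows that $\h_1=\R x$ is a line.

The connected compact group $H_0$ fixes $x$, so $T_x$ is central in it. Let $T\supset T_x$ be a maximal torus of $H_0$, and $\h'=\ft\oplus\R x$. By Lemma \ref{line}, $x$ is exact on $(\g/\h')^T$. It is also exact on $(\g/\h_x)^T$, which is a direct summand of $(\g/\h_x)^{T_x}$. Hence it is exact on $\h'/\h_x=\ft/\ft_x$, where it acts as zero. So $T=T_x$ is central, and $H=H_x$. This proves (c).

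The last assertion follows from Theorem \ref{linear}, since all compact subgroups are even exactly when there is no elliptic element.
\end{proof}

\begin{corollary}
A compact graded Lie group satisfies the conditions of Theorem \ref{groups} if and only if it is even, or its identity component is some $H_x$. In particular, they fail whenever $\dim\g_1\ge2$, for instance for $U(p|q)$ with $p,q\geq1$.
\end{corollary}

\begin{proof}
Necessity is (c) applied to the identity component. Conversely, if this component is $H_x$, every subgroup which is not even contains it, and $\g/\h_x=0$.
\end{proof}

\section{Global triviality}

The global form of the triviality theorem asks for a single compact subgroup $L$ such that every proper $G$-manifold has the form $G\times_LS$. We begin with even isotropy. The derivation used in the second half of the next proof is Koszul's \cite{Ksz}; compare also \cite{Rot}.

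\begin{proposition}\label{even}
A proper $G$-manifold $Y$ has the form $G\times_{G_0}S$ if and only if all its isotropy subgroups are even. In that case, if $G_0$ has finitely many components and $K\subset G_0$ is maximal compact, $Y$ also has the form $G\times_KS'$.
\end{proposition}

\begin{proof}
Necessity is clear. Suppose that $\g_1\to T_yY$ is injective for all $y$. Consider morphisms $\varphi$ from $Y$ to the purely odd $G_0$-module $\g_1$ such that $\g_1\to T_yY\to\g_1$ is the identity at every point. They exist locally, and hence globally by a partition of unity.

Lift a cut-off function from (P) to an even function $\chi$ on $Y$ with the same support, using a splitting of $Y$, \cite{Bat}. Then $\int g\cdot(\chi\varphi)\,dg$ has the same property as $\varphi$ and is $G_0$-equivariant. Its zero locus $S$ is a $G_0$-invariant submanifold with body $|Y|$. The morphism $G\times_{G_0}S\to Y$ is bijective on bodies and tangent spaces.

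Let $\mathcal J\subset\cO_S$ be the ideal of nilpotents. Consider even derivations $\Theta$ of $\cO_S$ with $(\Theta-k)\mathcal J^k\subset\mathcal J^{k+1}$ for all $k\geq0$. Locally, $\sum\theta_j\partial/\partial\theta_j$ is one. Gluing and averaging as above produce a $G_0$-invariant one. It is diagonalizable, and its kernel is a subalgebra mapping isomorphically onto $\cO_S/\mathcal J$. This gives a $G_0$-equivariant morphism $S\to|S|$. Composing with the map $|S|\to G_0/K$ of (A), and inducing, we obtain an equivariant morphism $Y\to G/K$.
\end{proof}

One might hope to handle odd isotropy by adding odd directions to $K$. The next theorem shows that this never works for a non-compact group.

\begin{theorem}\label{global}
Let $G_0$ have finitely many components. The following are equivalent:
\begin{enumerate}
\item[(a)] there is a compact subgroup $L$ such that every proper $G$-manifold has the form $G\times_LS$;
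\item[(b)] $G$ is compact, or $\g$ has no elliptic element.
\end{enumerate}
\end{theorem}

\begin{proof}
If $G$ is compact, take $L=G$. If there is no elliptic element, take $L=K$ and use Proposition \ref{even}.

Conversely, assume (a), and suppose that $G$ is non-compact and has an elliptic element. Put $Z=G/L$, with base point $z_0$, and $V=\g/\fl$. For a subgroup $H$, let $Z^H\subset|Z|$ be the set of points whose isotropy contains $H$. If $H$ is compact, there is an equivariant morphism $G/H\to Z$, so $Z^H\neq\emptyset$. In particular, $K=L_0$ is maximal compact in $G_0$, $V\ne0$, and $\fl_1\neq0$. We derive a contradiction in five steps.

\step{1} \emph{The module $V$ is injective over $L$, and $Z^H$ is contractible for every compact $H$.}

Since $\widehat Z$ is proper, there is an equivariant morphism $r\colon\widehat Z\to Z$. The isotropy of $ri(z_0)$ is conjugate to $L$ and contains $L$, so it equals $L$. Thus $r\circ i$ is an automorphism, and we may assume $r\circ i=\mathrm{id}$. Then $V$ is a direct summand of $\cO(P)\otimes V$, and is injective.

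A compact $H$ acts on $P=G/G_0$ with the even isotropy $H_0$. By Proposition \ref{even}, there is an $H$-equivariant morphism $P\to H/H_0$. For $z\in Z^{H_0}$, compose it with $H/H_0\to Z$, $hH_0\mapsto hz$. The result $f_z\colon P\to Z$ is $H$-equivariant, so it is an $H$-fixed point of $\widehat Z$. It depends continuously on $z$, and $f_z=i(z)$ if $z\in Z^H$. Hence $z\mapsto r(f_z)$ retracts $Z^{H_0}$ onto $Z^H$. By (M), $Z^{H_0}$ is diffeomorphic to a vector space.

\step{2} Fix a maximal torus $T\subset K$. \emph{Then $\fl_1$ annihilates $V_0^T=\g_0^T/\ft$.}

Let $C$ be the identity component of the centralizer of $T$ in $G_0$, and $D=C\cap K$. The Lie algebra $\g_0^T$ of $C$ maps onto each tangent space of the connected manifold $Z^T$. Therefore $Z^T=C/D$.

For a weight $\beta\neq0$ of $\fl_1$, put $W_\beta=\fl_1^\beta$. Let $\cW_\beta$ be the set of complex subspaces $W\subset\g_1^\beta$ with
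\[
\dim W=\dim W_\beta,\qquad[W,W]=0,\qquad[W,\overline W]\subset\ft_\C .
\]
For $\beta=0$, put $W_0=\fl_1^T$, and let $\cW_0$ be the set of real subspaces $W\subset\g_1^T$ with $\dim W=\dim W_0$ and $[W,W]\subset\ft$. Each $\cW_\beta$ is a compact subset of a Grassmannian, and is stable under $C$. It contains $W_\beta$; for $\beta\neq0$ this is Lemma \ref{weight}.

Each $W\in\cW_\beta$ defines a compact subgroup $H(W)$ with body $T$. Its odd part is the real form of $W\oplus\overline W$, or $W$ itself when $\beta=0$. The isotropy algebra at $cD\in Z^T$ is $\Ad_c\fl$, and its odd part of weight $\beta$ is $\Ad_cW_\beta$. By equality of dimensions,
\[
Z^{H(W)}=\{cD:\ \Ad_cW_\beta=W\}.
\]
This set is non-empty, so $C$ is transitive on $\cW_\beta$. Let $N\subset C$ be the stabilizer of $W_\beta$. Then $C/N$ is homeomorphic to $\cW_\beta$, so it is a closed manifold. In the fibration $N/D\to C/D\to C/N$, the fibre $Z^{H(W_\beta)}$ and the total space $Z^T$ are contractible by Step 1. So $C/N$ is a contractible closed manifold, that is, a point:
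\begin{equation}\label{point}
\cW_\beta=\{W_\beta\}.
\end{equation}
Thus $C$ preserves every weight space of $\fl_1$, and $[\g_0^T,\fl_1]\subset\fl_1$, as claimed.

\step{3} \emph{We have $V_0^T=0$.}

Suppose first that $\dim\fl_1\ge2$. Take $W\subset\fl_1$ as in Lemma \ref{plane}, with basis $x,z$. By Step 1, $V^{T_W}$ is free over $\Lambda W$. The joint kernel of $x$ and $z$ on it is therefore $xzV^{T_W}$. By Step 2, this kernel contains $V_0^T$. The operator $xz$ on $V^{T_W}$ is even, and commutes with $T$ because $T$ acts trivially on $\Lambda^2W$. Hence $V_0^T\subset xzV_0^T$, and the right-hand side is zero by Step 2.

Suppose now that $\fl_1=\R x$, so that $T$ fixes $x$. The operator $x$ is exact on $V^T$ and kills $V_0^T$. So $x\colon V_1^T\to V_0^T$ is an isomorphism. Put $d=\dim V_0^T$; then $\dim\g_1^T=d+1$. Choose a Euclidean norm on $\g_1^T$, and consider
\[
\Phi\colon\mathbb P(\g_1^T)=\R\mathbb P^d\longrightarrow V_0^T\cong\R^d,\qquad \Phi(\R z)=\|z\|^{-2}[z,z]\bmod\ft .
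\]
Its zero set is $\cW_0$, which by \eqref{point} is the single point $\R x$. The differential there is a non-zero multiple of the isomorphism $x\colon V_1^T\to V_0^T$. So $\Phi$ has degree one modulo $2$. For $d\ge1$ this is impossible, since $\Phi$ is not surjective. Hence $d=0$.

\step{4} \emph{We have $V^T=0$, and the weights of $V_0$ are exactly the doubles of the weights of $V_1$, with multiplicities.}

By Step 3, $\g_0^T=\ft$ and $Z^T=\{z_0\}$. So every compact subgroup containing $T$ lies in $L$. For $x\in\g_1^T$, the pair $(T,\ft+\R x)$ is such a subgroup. Hence $V_1^T=0$.

Let $\alpha\ne0$, and let $Q$ be a complement of $\fl_1^\alpha$ in $\g_1^\alpha$. Suppose that $\dim V_1^\alpha>\dim V_0^{2\alpha}$. The complex quadratic map $Q\to V_0^{2\alpha}$, $v\mapsto[v,v]\bmod\fk_\C$, then has a zero $v\neq0$. Also $[v,\bar v]\in\ft_\C$, since it has weight zero. By Lemma \ref{weight}, $[v,v]=0$. So $T$, $\mathrm{Re}\,v$ and $\mathrm{Im}\,v$ generate a compact subgroup which is not contained in $L$, a contradiction. Thus
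\[
\dim V_1^\alpha\le\dim V_0^{2\alpha}\quad\text{for all }\alpha .
\]
But $\dim V_0=\dim V_1$, because $V$ is injective and $\fl_1\neq0$. Summing over $\alpha$ shows that all these inequalities are equalities, and that $V_0$ has no other weights.

\step{5} \emph{The contradiction.}

Suppose that $a\in\ft$ commutes with a non-zero $x\in\fl_1$. Since $\DS_xV=0$, each eigenspace of $a$ in $V_\C$ has equal even and odd dimensions. So $a$ has the same spectral radius on $V_0$ and on $V_1$. By Step 4 the first is twice the second. Hence $a$ acts as zero on $V$.

If $\fl_1^T\neq0$, it follows that $V=V^T=0$, which is false. So $\fl_1^T=0$, and the plane $W\subset\fl_1$ of Lemma \ref{plane} has non-zero weights $\pm\beta$. The subalgebra $\ker\beta\subset\ft$ acts as zero on $V$. Consequently all weights of $V$ are real multiples of $\beta$, and we identify them with real numbers by setting $\beta=1$. As $\ft_W\subset\ker\beta$, the module $V=V^{T_W}$ is free over $\Lambda W$.

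Choose free generators of $V_\C$ which are homogeneous weight vectors. A generator of weight $\lambda$ contributes the weight $\lambda$ twice in its own parity, and the weights $\lambda\pm1$ in the opposite parity. Let $m>0$ be the largest weight of $V_1$. The weights of $V_1$ lie in $[-m,m]$, and the largest weight of $V_0$ is $2m$.

The weight $2m$ is the largest of all, so it comes from an odd generator of weight $2m-1$. This gives $2m-1\le m$, that is, $m\le1$. The odd weight $m$ comes either from an odd generator of weight $m$, or from an even generator of weight $m-1$. In the first case $m+1\le2m$, and in the second $m-2\ge-m$. Either way $m\geq1$.

So $m=1$. The odd generator of weight $2m-1=1$ then contributes the weight $0$. This contradicts $V^T=0$.
\end{proof}

\section{Concluding remarks}

The criteria are easy to apply to groups of physical interest. In a super-Poincar\'e algebra whose supercharges satisfy the usual positivity condition, the square of a non-zero real supercharge is a non-zero translation. In $\mathfrak{osp}(1|2n,\R)$, the square of a non-zero odd element is a non-zero nilpotent matrix. So the super-Poincar\'e groups and $OSp(1|2n,\R)$ have no elliptic elements. For all their proper actions, orbit fibrations carry connections, linear slices exist, and the global form $G\times_KS$ holds.

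The local and the global questions are independent of each other. The group $U(1|1)$ satisfies the global theorem because it is compact, but it has actions without slices. The group of Example \ref{ex}(1) behaves in the opposite way. Its only non-trivial compact subgroups are $H_x$ and $H_z$, so by Theorem \ref{groups} all its proper actions have slices. These slices need not be linear, and by Theorem \ref{global} no single compact subgroup serves globally.

Properness is assumed in sections 6--8, as it is in the classical theorems, and we make no claim about slices for non-proper actions. The proofs of Theorems \ref{groups} and \ref{global} also use the real structure of $\g_1$, through Lemma \ref{weight}. They do not address groups whose odd part is defined only over $\C$.

\end{document}
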